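# Short proofs of the I-MMSE formula for Gaussian channels with feedback and memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Song extended the I-MMSE relation to Gaussian channels with feedback and memory, in discrete and continuous time. We give short proofs of their three main theorems. In continuous time, nonnegativity of relative entropy traps the difference quotient of the mutual information between two expectations with the same limit. This proves both continuous-time theorems at once, without truncation, under square integrability alone. In discrete time, the formula follows from one integration by parts and the power series of the logarithm.

## 1. Results and background

### 1.1 The formula

Let the message $W$ take values in a standard Borel space, have law $\mu$, and be independent of the noise. For $\rho\in\mathbb R$ consider

$$Y_\rho(t)=\rho\int_0^t g(s,W,Y_\rho)\,ds+B(t),\qquad 0\le t\le T, \tag{C}$$

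$$Y_{\rho,i}=\rho\, g_i(W,Y_\rho)+Z_i,\qquad 1\le i\le n. \tag{D}$$

The encoder $g$ is measurable and causal: $g(s,w,y)$ depends on $y$ only through $y|_{[0,s]}$, and $g_i(w,y)$ only through $y_1,\dots,y_{i-1}$. In (D), $Z$ is a standard Gaussian vector. In (C), the solutions are adapted to a filtration in which $B$ is a Brownian motion and $W$ is known at time $0$. Put $I(\rho)=I(W;Y_\rho)$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,T]$ or $\mathbb R^n$. In discrete time, $\int a\,dY$ means $\sum_i a_iY_i$. A dot denotes $d/d\rho$ with message and noise fixed, and we often omit the subscript $\rho$. Put

$$g_\rho=g(W,Y_\rho),\qquad \hat g=\mathbb E(g\mid Y).$$

For random variables $X(w)$ indexed by messages, define the bracket

$$[X]=\mathbb E\big(X(w)\mid Y\big)\big|_{w=W}.$$

In particular, $[\dot g]$ is the bracket of $\frac{d}{d\rho}g(w,Y_\rho)$. The formula of Han and Song [1] is

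$$I'(\rho)=\rho\,\mathbb E\|g-\hat g\|^2+\rho^2\,\mathbb E\big(\langle g,[\dot g]\rangle-\langle\hat g,\dot g\rangle\big)+\rho\,\mathbb E\int(\dot g-[\dot g])\,dY. \tag{1}$$

**Theorem 1 (continuous time).** In (C), suppose that for almost every $(s,\omega)$ the map $\rho\mapsto g(s,w,Y_\rho)$ is differentiable for all $w$. Suppose that for each compact $K\subset\mathbb R$ there is a process $M$ with $\mathbb E\|M\|^2<\infty$ such that, almost everywhere,

$$|g(s,W,Y_\rho)|+\Big|\frac{d}{d\rho}g(s,w,Y_\rho)\Big|\le M(s)\quad\text{for all }\rho\in K\text{ and all }w. \tag{2}$$

Then $I$ is differentiable and (1) holds for every $\rho$.

**Theorem 2 (discrete time).** In (D), suppose that $g(w,\cdot)$ is differentiable and that $\mathbb E\sup_{\rho\in K}(\|g_\rho\|^2+\|\dot g_\rho\|^2)<\infty$ for each compact $K$. Then $I$ is continuously differentiable, and (1) holds at every $\rho$ where $\mathbb E\|[\dot g]\|^2<\infty$.

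**The anticipating integral.** In continuous time $[\dot g]$ is not adapted. As in [1, Remark 4.3], $\int[\dot g]\,dY$ is the limit of $\int[a_k]\,dY$, where the $a_k(w)$ are simple adapted processes tending to $\frac{d}{d\rho}g(w,Y_\rho)$ in $L^2(\mu\otimes P\otimes ds)$. This limit is

$$\int[\dot g]\,dY=\Big[\int \tfrac{d}{d\rho}g(s,w,Y_\rho)\,dY(s)\Big], \tag{3}$$

which is also the form in which the term arises in [1]. Indeed, $\int[a_k]\,dY=[\int a_k\,dY]$, because the increments of $Y$ are $Y$-measurable. The integrals $\int a_k(w)\,dY$ converge in $L^1(\mu\otimes P)$, and so do their conditional expectations given $Y$. The law of $(W,Y)$ is absolutely continuous with respect to the product of its marginals (Section 2, Step 1). So the brackets converge in probability to (3).

### 1.2 Previous results

Without feedback or memory, (1) is the I-MMSE relation of Guo, Shamai and Verdú [2], which Zakai [3] extended to abstract Wiener space. Han and Song prove (1) in three theorems, numbered here as in the corrected arXiv version of [1].

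- **Theorem 3.1** is Theorem 2, with the bound on $[\dot g]$ assumed locally uniformly in $\rho$. The proof differentiates $\log f_\rho(Y_\rho)$ along sample paths, where $f_\rho$ is the output density. Its justification requires the continuity in $\rho$ of six expectations, four of which contain conditional expectations.
- **Theorem 4.2** is Theorem 1 with three more hypotheses: a moment of order $8+\varepsilon$ for the derivative in (2), a Lipschitz condition in $\rho$ on that derivative in $L^{2+\varepsilon}$, and a uniform bound on $\|g\|$. The proof differentiates the random likelihood ratio, using Kolmogorov's continuity theorem and the Burkholder–Davis–Gundy inequality.
- **Theorem 4.4** replaces the uniform bound by two conditions: $\int_0^t g^2\,ds$ has no positive atoms, and $\|g(W,B)\|<\infty$ almost surely. It is deduced from Theorem 4.2 by a six-step truncation argument.

Sedighizad and Seyfe [4] derive a discrete-time feedback formula from score functions. They assume $C^1$ maps with bounded derivatives and polynomially bounded scores. Wadayama [5] gives a similar gradient formula, assuming that differentiation and expectation can be interchanged. Üstünel [6] differentiates mutual information on Wiener space under Malliavin-differentiability hypotheses. I know of no earlier proof under the hypotheses of [1] other than the one given there.

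### 1.3 What is new

The formula is due to Han and Song. The contributions here are the proofs and the weaker hypotheses.

Theorem 1 contains both Theorems 4.2 and 4.4 of [1], and drops all five of the extra hypotheses listed above. Its proof does not truncate the channel or differentiate the output likelihood. Taking $g(s,w,y)=w(s)$ gives the continuous-time theorem of [2] for every finite-energy input.

Theorem 2 contains Theorem 3.1 of [1], including encoders that are differentiable but not $C^1$. Neither proof needs the continuity in $\rho$ of any term of (1).

As in the three theorems of [1], the function $g$ has no explicit dependence on $\rho$. We do not treat the variant with such dependence mentioned in the remarks of [1].

**Credit for ideas.** Placing all the channels on one probability space is the idea of [1]. The symmetry between a message and a posterior sample is the Nishimori identity; see [7, Proposition 4.1]. The two-sided bound is a form of the Gibbs–Bogoliubov inequality, and entropies are compared across a coupling in a similar spirit in [8]. Lemma 3 is a standard kind of estimate in finite-entropy Girsanov theory [9]. The formal score identities behind Section 3 are known [4, 5, 10]. What we add there is a short proof under the stated hypotheses.

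## 2. Proof of Theorem 1

Besides basic Itô calculus, Pinsker's inequality and Vitali's convergence theorem, we use the following form of Girsanov's theorem, which [1] also uses.

> **Girsanov's theorem** [11, Theorem 7.7]. Let $\xi(t)=\int_0^t\alpha(s,\xi)\,ds+B(t)$ with $\alpha$ causal. Suppose that $\|\alpha(\cdot,\xi)\|$ and $\|\alpha(\cdot,B)\|$ are almost surely finite. Then the law of $\xi$ is equivalent to Wiener measure $\gamma$, with density $\exp\big(\int\alpha(s,y)\,dy(s)-\frac12\|\alpha(\cdot,y)\|^2\big)$.

We need one estimate for Itô integrals under a change of measure. Here $D$ denotes relative entropy.

**Lemma 3.** Let $D(Q\|P)<\infty$, and let $v$ be progressively measurable with $\|v\|<\infty$ $P$-almost surely. For every event $A$,

$$\mathbb E_Q\Big(1_A\Big|\int v\,dB\Big|\Big)\le\sqrt{2\,\big(D(Q\|P)+2\big)\,\mathbb E_Q(1_A\|v\|^2)}.$$

*Proof.* For $\lambda>0$ let $X=\big(\lambda|\int v\,dB|-\frac{\lambda^2}2\|v\|^2\big)^+$. The stochastic exponentials of $\pm\lambda\int v\,dB$ have $P$-mean at most $1$, so $\mathbb E e^X\le3$. With $R=dQ/dP$, Young's inequality $RX\le R\log R-R+e^X$ gives $\mathbb E_QX\le D(Q\|P)+2$. Now integrate $|\int v\,dB|\le\frac\lambda2\|v\|^2+X/\lambda$ over $A$ with respect to $Q$, and optimize $\lambda$. ∎

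Fix $\rho$, and take $K=[-r,r]$ with $r>|\rho|$. All parameters below lie in $K$. Constants $C$ depend only on $r$ and $\mathbb E\|M\|^2$.

**Step 1: a posterior sample.** Since $Y_0=B$, condition (2) bounds both $\|g(W,Y_\tau)\|$ and $\|g(W,B)\|$ by $\|M\|$. So Girsanov's theorem applies conditionally on $W$. With respect to $\mu\otimes\gamma$, the pair $(W,Y_\tau)$ therefore has the positive density

$$L_\tau(w,y)=\exp\Big(\tau\int g(s,w,y)\,dy(s)-\frac{\tau^2}2\|g(w,y)\|^2\Big).$$

The posterior density of $W$ with respect to $\mu$ is $\pi_\tau(w)=L_\tau(w,Y_\tau)\big/\int L_\tau(w',Y_\tau)\,\mu(dw')$. Moreover,

$$I(\tau)=\mathbb E\log\pi_\tau(W)\le\mathbb E\log L_\tau(W,Y_\tau)=\frac{\tau^2}2\,\mathbb E\|g_\tau\|^2\le C,$$

since the gap in the first inequality is $D(P_{Y_\tau}\|\gamma)$.

Enlarge the probability space by a copy $\tilde W$ of $W$ that is independent of everything else and known at time $0$. Put

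$$\tilde g_\tau=g(\tilde W,Y_\tau),\qquad dQ_\tau=\pi_\tau(\tilde W)\,dP,$$

and write $\mathbb E_\tau$ for expectation under $Q_\tau$. Note that $Q_0=P$.

Under $Q_\tau$, all the original random variables keep their joint law. Given them, $\tilde W$ is a sample from the posterior of $W$ given $Y_\tau$. In particular, $W$ and $\tilde W$ are conditionally i.i.d. given $Y_\tau$. Hence

$$D(Q_\tau\|P)=\mathbb E_\tau\log\pi_\tau(\tilde W)=I(\tau)\le C. \tag{4}$$

The laws of $(W,Y_\tau)$ and $(\tilde W,Y_\tau)$ are absolutely continuous with respect to $\mu\otimes\gamma$. We may therefore evaluate $L_\tau$ at either pair by Itô integration against $dY_\tau=\tau g_\tau\,ds+dB$. The normalizing constant of the posterior cancels in the ratio, leaving

$$H_\tau:=\log\frac{\pi_\tau(W)}{\pi_\tau(\tilde W)}=\int u_\tau\,dB+\frac12\|u_\tau\|^2,\qquad u_\tau:=\tau(g_\tau-\tilde g_\tau).$$

**Step 2: two bounds on the difference quotient.** By definition,

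$$H_\sigma-H_\rho=\log\pi_\sigma(W)-\log\pi_\rho(W)+\log\frac{dQ_\rho}{dQ_\sigma}.$$

The first two terms do not involve $\tilde W$, so they have the same mean under every $Q_\tau$. Thus

$$\begin{aligned}\mathbb E_\rho(H_\sigma-H_\rho)&=I(\sigma)-I(\rho)+D(Q_\rho\|Q_\sigma),\\ \mathbb E_\sigma(H_\sigma-H_\rho)&=I(\sigma)-I(\rho)-D(Q_\sigma\|Q_\rho).\end{aligned} \tag{5}$$

The left sides are finite by (7) below. Relative entropy is nonnegative, so

$$\frac{I(\sigma)-I(\rho)}{\sigma-\rho}\quad\text{lies between}\quad\mathbb E_\rho\Delta_\sigma\ \text{ and }\ \mathbb E_\sigma\Delta_\sigma,$$

where

$$\Delta_\sigma=\frac{H_\sigma-H_\rho}{\sigma-\rho}=\int v_\sigma\,dB+\frac12\langle v_\sigma,u_\sigma+u_\rho\rangle,\qquad v_\sigma=\frac{u_\sigma-u_\rho}{\sigma-\rho}.$$

**Step 3: the two bounds have the same limit.** By (2) and the mean value theorem, $|\tilde g_\theta|\le|\tilde g_\tau|+2rM$ for all $\theta,\tau\in K$. Also $|\dot u_\theta|\le|g_\theta|+|\tilde g_\theta|+2rM$. Consequently, for every $\tau\in K$,

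$$|u_\rho|+|u_\sigma|+|v_\sigma|\le C\,(M+|\tilde g_\tau|). \tag{6}$$

Under $Q_\tau$, the variable $\|M\|$ has its original law, and $\|\tilde g_\tau\|$ has the law of $\|g_\tau\|\le\|M\|$. So for every event $A$, both $\mathbb E_\tau(1_A\|M\|^2)$ and $\mathbb E_\tau(1_A\|\tilde g_\tau\|^2)$ are at most $\kappa(Q_\tau(A))$, where

$$\kappa(t)=\inf_{a\ge0}\big\{at+\mathbb E(\|M\|^2-a)^+\big\}.$$

This function is bounded by $\mathbb E\|M\|^2$ and tends to $0$ as $t\to0$. Lemma 3, (4) and (6) now give

$$\mathbb E_\tau\big(1_A|\Delta_\sigma|\big)\le C\sqrt{\kappa(Q_\tau(A))}. \tag{7}$$

Let $\sigma\to\rho$ along a sequence. We have two convergences.

- Subtract the lines of (5), and use (7) with $A$ the whole space. This gives $D(Q_\rho\|Q_\sigma)\le C|\sigma-\rho|$. By Pinsker's inequality, $\pi_\sigma(\tilde W)\to\pi_\rho(\tilde W)$ in $L^1(P)$.
- By (6) with $\tau=0$ and dominated convergence, $u_\sigma\to u_\rho$ and $v_\sigma\to\dot u_\rho$ in $L^2(P\otimes ds)$. By the Itô isometry, $\Delta_\sigma$ tends in $L^1(P)$ to $\Delta:=\int\dot u_\rho\,dB+\langle\dot u_\rho,u_\rho\rangle$.

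Hence $\pi_\rho(\tilde W)\Delta_\sigma$ and $\pi_\sigma(\tilde W)\Delta_\sigma$ both tend to $\pi_\rho(\tilde W)\Delta$ in $P$-probability. The densities converge in $L^1(P)$, so $Q_\rho(A)$ and $Q_\sigma(A)$ are uniformly small when $P(A)$ is small. By (7), both sequences are therefore uniformly integrable under $P$.

By Vitali's theorem, both bounds in Step 2 tend to $\mathbb E_\rho\Delta$. Since $dB+u\,ds=dY-\rho\tilde g\,ds$, we have proved

$$I'(\rho)=\mathbb E_\rho\int\dot u\,(dY-\rho\tilde g\,ds),\qquad \dot u=(g-\tilde g)+\rho\,\dot g-\rho\,\dot{\tilde g}. \tag{8}$$

**Step 4: expanding (8).** Each of $g,\tilde g,\dot g,\dot{\tilde g}$ lies in $L^2(Q_\rho\otimes ds)$. By Lemma 3, every term below is integrable.

The integral $\int(g-\tilde g)\,dY$ is a function of $(W,\tilde W,Y)$ that changes sign when $W$ and $\tilde W$ are exchanged. So its $Q_\rho$-mean is zero. Since $W$ and $\tilde W$ are conditionally i.i.d.,

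$$\mathbb E_\rho\int(g-\tilde g)(dY-\rho\tilde g\,ds)=\rho\,\mathbb E\big(\|g\|^2-\|\hat g\|^2\big)=\rho\,\mathbb E\|g-\hat g\|^2.$$

Next, averaging over $\tilde W$ replaces $\tilde g$ by $\hat g$, so

$$\mathbb E_\rho\int\dot g\,(dY-\rho\tilde g\,ds)=\mathbb E\int\dot g\,dY-\rho\,\mathbb E\langle\hat g,\dot g\rangle.$$

Finally, $\pi_\rho(w)$ is $Y$-measurable. So whenever $X(\tilde W)\in L^1(Q_\rho)$,

$$\mathbb E_\rho X(\tilde W)=\mathbb E\int\mathbb E\big(X(w)\mid Y\big)\,\pi_\rho(w)\,\mu(dw)=\mathbb E\big([X]\big).$$

Together with (3), this gives

$$\mathbb E_\rho\int\dot{\tilde g}\,(dY-\rho\tilde g\,ds)=\mathbb E\int[\dot g]\,dY-\rho\,\mathbb E\langle g,[\dot g]\rangle.$$

Substituting these three evaluations in (8) gives (1). ∎

## 3. Proof of Theorem 2

For a message $w$ other than the transmitted one, the hypotheses now control only the conditional mean of $\frac d{d\rho}g(w,Y_\rho)$. We therefore work with the conditional mean velocity of the output.

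Let $\varphi$ be the standard Gaussian density on $\mathbb R^n$. By causality, the conditional and unconditional densities of $Y_\rho$ are

$$p_\rho(w,y)=\varphi\big(y-\rho g(w,y)\big),\qquad f_\rho(y)=\int p_\rho(w,y)\,\mu(dw).$$

Both take values in $(0,1)$ and are continuous in $(\rho,y)$. We have $I(\rho)=\mathbb E\log\varphi(Z)-\int f_\rho\log f_\rho$.

By induction on $i$, the output $Y_\rho$ is differentiable in $\rho$, with $\dot Y=g+\rho\dot g$. Put $b(y)=\mathbb E(\dot Y\mid Y=y)$. The chain rule gives $[\dot g]=D_yg(W,Y)\,b(Y)$. Define

$$S=(\partial_\rho\log p)(W,Y)=\langle Z,g\rangle,\qquad N=-\langle b,\nabla_y\log p\rangle(W,Y)=\langle Z,\,b(Y)-\rho[\dot g]\rangle.$$

Both are integrable under the hypotheses. The three steps below prove the three equalities in

$$I'(\rho)=-\mathbb E\big(S\log f(Y)\big)=\mathbb E N=\text{the right side of (1)}. \tag{9}$$

**Step 1: differentiating at fixed output.** Write $1/f(Y)=(1+\|Y\|^2)^n\,U$. Then $\mathbb EU=\int(1+\|y\|^2)^{-n}dy<\infty$, and $\mathbb E\|Y\|^2$ is locally bounded in $\rho$. Since $f<1$, it follows that $\log f(Y)$ is bounded in every $L^q$ with $q<\infty$, locally in $\rho$.

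By Hölder's inequality, $S\log f(Y)$ is locally bounded in $L^{3/2}$. It is also continuous in $\rho$ along each sample path. So its mean is continuous in $\rho$.

By Fubini's theorem, for almost every $y$ the map $\rho\mapsto f_\rho(y)$ is locally absolutely continuous, with derivative

$$m_\rho(y)=\int\partial_\rho p_\rho(w,y)\,\mu(dw)=f_\rho(y)\,\mathbb E(S\mid Y=y).$$

Integrating $\partial_\rho(f-f\log f)=-m\log f$ over $\rho$ and $y$ gives

$$I(\rho_2)-I(\rho_1)=-\int_{\rho_1}^{\rho_2}\mathbb E\big(S\log f(Y)\big)\,d\rho.$$

Hence $I$ is $C^1$ and the first equality in (9) holds.

**Step 2: integration by parts.** For $\psi\in C_c^\infty(\mathbb R^n)$, differentiate $\mathbb E\psi(Y_\rho)$ in two ways: through the density as in Step 1, and along sample paths by dominated convergence. The result is

$$\mathbb E\big(S\,\psi(Y)\big)=\mathbb E\langle\dot Y,\nabla\psi(Y)\rangle=\mathbb E\langle b,\nabla\psi\rangle(Y). \tag{10}$$

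The outer two expressions remain equal for every bounded differentiable $\psi$ with $\mathbb E|\langle b,\nabla\psi\rangle(Y)|<\infty$. This is Lemma 4 in the appendix, with $j=fb$. For $C^1$ functions it is just mollification and a cutoff.

By Bayes' rule,

$$\iint|\langle b,\nabla_yp\rangle|\,dy\,d\mu=\mathbb E|N|<\infty,\qquad\int\langle b,\nabla_yp\rangle(w,y)\,\mu(dw)=-f(y)\,\mathbb E(N\mid Y=y).$$

Since $0<p,f<1$, we may thus take $\psi(y)=\prod_{l=1}^k\big(1-p(w_l,y)\big)$ for almost all $w_1,\dots,w_k$, and integrate against $\mu^{\otimes k}$. Writing $f=f(Y)$, we obtain

$$\mathbb E\big(S\,(1-f)^k\big)=k\,\mathbb E\big(N f(1-f)^{k-1}\big).$$

Divide by $k$ and sum over $k\ge1$, using

$$\sum_{k\ge1}\frac{(1-f)^k}k=-\log f,\qquad\sum_{k\ge1}f(1-f)^{k-1}=1.$$

The partial sums inside the expectations are dominated by $|S\log f|$ and $|N|$. This proves the second equality in (9).

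**Step 3: expanding $\mathbb EN$.** We have $Z=Y-\rho g$ and $\mathbb E\langle Z,b(Y)\rangle=\mathbb E\langle\mathbb E(Z\mid Y),\dot Y\rangle$. Therefore

$$\mathbb EN=\mathbb E\langle Y-\rho\hat g,\;g+\rho\dot g\rangle-\rho\,\mathbb E\langle Y-\rho g,\;[\dot g]\rangle.$$

Since $Z_i$ is independent of $g_i$,

$$\mathbb E\langle Y-\rho\hat g,g\rangle=\rho\,\mathbb E\langle g-\hat g,g\rangle=\rho\,\mathbb E\|g-\hat g\|^2.$$

The remaining terms are exactly the other terms of (1). ∎

## Appendix: extending the class of test functions

**Lemma 4.** Let $j\in L^1(\mathbb R^n;\mathbb R^n)$ and $m\in L^1(\mathbb R^n)$, and put $\Lambda(\psi)=\int(\langle j,\nabla\psi\rangle-m\psi)$. If $\Lambda$ vanishes on $C_c^\infty$, then $\Lambda(\psi)=0$ for every bounded differentiable $\psi$ with $\langle j,\nabla\psi\rangle\in L^1$.

*Proof.* By mollification, $\Lambda$ vanishes on compactly supported Lipschitz functions. If $\chi\in C_c^\infty$ equals $1$ near $0$, then $\Lambda(\chi(\cdot/R)\psi)\to\Lambda(\psi)$ as $R\to\infty$. So it suffices to show that $\Lambda(\chi\psi)=0$ for compactly supported Lipschitz $\chi$. If $\psi$ is $C^1$, as it is for $C^1$ encoders, then $\chi\psi$ is Lipschitz and we are done.

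For merely differentiable $\psi$ we use a classical Baire argument, of the kind used for the Looman–Menchoff theorem. Call an open set $V$ *good* if $\Lambda(\chi\psi)=0$ for every Lipschitz $\chi$ with compact support in $V$. By a partition of unity, the union of all good sets is good. Suppose that its complement $F$ is nonempty.

Since $\psi$ is bounded and differentiable, the closed sets

$$F_k=\{x\in F:\ |\psi(y)-\psi(x)|\le k\|y-x\|\text{ for all }y\}$$

cover $F$. By Baire's theorem, $\emptyset\ne F\cap V\subset F_k$ for some $k$ and some open $V$.

The function $\ell(y)=\inf_{x\in F_k}(\psi(x)+k\|y-x\|)$ is $k$-Lipschitz and equals $\psi$ on $F_k$. Hence $|\psi-\ell|\le2kd$, where $d=\operatorname{dist}(\cdot,F_k)$. Also $\nabla\ell=\nabla\psi$ almost everywhere on $F_k$, namely at the density points where $\ell$ is differentiable. For $\delta>0$ put

$$\eta=\min\{1,(d/\delta-1)^+\},\qquad\psi_\delta=\eta\psi+(1-\eta)\ell.$$

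Let $\chi$ be Lipschitz with compact support in $V$. Then $\chi\eta$ has compact support outside $F$, and $\chi(1-\eta)\ell$ is Lipschitz. So $\Lambda(\chi\psi_\delta)=0$.

As $\delta\to0$, we have $\psi_\delta\to\psi$ uniformly and $\nabla\psi_\delta\to\nabla\psi$ almost everywhere. Since $|\psi-\ell|\,\|\nabla\eta\|\le4k$,

$$|\langle j,\nabla\psi_\delta\rangle|\le|\langle j,\nabla\psi\rangle|+5k\|j\|.$$

Dominated convergence gives $\Lambda(\chi\psi)=0$. Thus $V$ is good, which contradicts $F\cap V\neq\emptyset$. ∎

## References

1. G. Han and J. Song, *Extensions of the I-MMSE relationship to Gaussian channels with feedback and memory*, arXiv:1401.3527. Corrected version of the paper in IEEE Trans. Inf. Theory 62 (2016).
2. D. Guo, S. Shamai and S. Verdú, *Mutual information and minimum mean-square error in Gaussian channels*, IEEE Trans. Inf. Theory 51 (2005), 1261–1282.
3. M. Zakai, *On mutual information, likelihood-ratios and estimation error for the additive Gaussian channel*, arXiv:math/0409548.
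4. M. Sedighizad and B. Seyfe, *A generalized expression for the gradient of mutual information with the application in multiple access channels*, arXiv:1607.05875.
5. T. Wadayama, *Information gradient for directed acyclic graphs: a score-based framework for end-to-end mutual information maximization*, arXiv:2601.01789.
6. A. S. Üstünel, *Regularity of the conditional expectations with respect to signal to noise ratio*, arXiv:1105.1257.
7. T. Dominguez and J.-C. Mourrat, *Statistical mechanics of mean-field disordered systems: a Hamilton–Jacobi approach*, arXiv:2311.08976.
8. Y. Polyanskiy and Y. Wu, *Wasserstein continuity of entropy and outer bounds for interference channels*, IEEE Trans. Inf. Theory 62 (2016).
9. C. Léonard, *Girsanov theory under a finite entropy condition*, arXiv:1101.3958.
10. D. P. Palomar and S. Verdú, *Representation of mutual information via input estimates*, IEEE Trans. Inf. Theory 53 (2007).
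11. R. S. Liptser and A. N. Shiryaev, *Statistics of Random Processes I: General Theory*, 2nd ed., Springer, 2001.
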